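# Projections of Skorohod differentiable product measures: a short proof with the optimal growth √k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosov proved that the Skorohod derivatives of a $k$-dimensional projection of a product measure are at most $C(k)$ times those of the factors, with $C(1)=\sqrt2$. We give a one-page proof of the bound for general $k$ that uses only integration by parts, random signs and the Cauchy–Schwarz inequality. It yields $C(k)\le 12(\sqrt k+1)$, which is optimal up to an absolute factor. We also give short, complete proofs of the constant $\sqrt2$ and of Kosov's theorem on polynomial images.

## 1. Results and earlier work

A probability measure $\mu$ on $\mathbb R^n$ is *Skorohod differentiable along* $\theta$ if its distributional derivative $D_\theta\mu$ is a finite measure. Equivalently,
$$
\|D_\theta\mu\|_{\rm TV}=\sup\Big\{\int\partial_\theta\varphi\,d\mu:\ \varphi\in C_0^\infty(\mathbb R^n),\ |\varphi|\le1\Big\}<\infty .
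$$
On the line we write $\mu'$ for $D_1\mu$. There the condition means that $\mu$ has a density of bounded variation. The right-continuous version of this density has variation $\|\mu'\|_{\rm TV}$.

We prove both main results of [K1], in the following stronger form.

**Theorem 1.** *Let $\mu=\mu_1\otimes\dots\otimes\mu_n$, where the $\mu_j$ are probability measures on $\mathbb R$ with $\|\mu_j'\|_{\rm TV}\le M$. Let $A$ be a $k\times n$ matrix with orthonormal rows.*

*(a) For every unit vector $e\in\mathbb R^k$,*
$$\|D_e(\mu\circ A^{-1})\|_{\rm TV}\le 12(\sqrt k+1)\,M .$$

*(b) If $k=1$, then $\|(\mu\circ A^{-1})'\|_{\rm TV}\le\sqrt2\,M$.*

The order $\sqrt k$ cannot be improved. Take $A=I_k$ and $\mu$ uniform on $[-1,1]^k$, so that $M=1$. The $k$ partial derivatives of $\mu$ are mutually singular and have norm $1$. Hence $\|D_e\mu\|_{\rm TV}=\sqrt k$ for $e=(1,\dots,1)/\sqrt k$.

**Theorem 2.** *Let $\mu$ be a probability measure on $\mathbb R^n$ that is Skorohod differentiable along all vectors. Let $f(x)=\sum_{j=0}^dB_j(x,\dots,x)$ be a polynomial of degree $d\ge1$, with $B_j$ symmetric and $j$-linear. Put*
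$$
\|B_d\|=\sup_{|x_1|=\dots=|x_d|=1}|B_d(x_1,\dots,x_d)|,\qquad R=12\mathrm e\,\|B_d\|^{-1/d}\sup_{|\theta|=1}\|D_\theta\mu\|_{\rm TV}.
$$
*Then for all $\varphi\in C_b^\infty(\mathbb R)$,*
$$
\Big|\int\varphi'(f)\,d\mu\Big|\le R\,\|\varphi\|_\infty^{1/d}\,\|\varphi'\|_\infty^{1-1/d}.\tag{1}
$$
*Moreover, $\mu(f\in E)\le R|E|^{1/d}$ for every Borel set $E\subset\mathbb R$, where $|E|$ is its Lebesgue measure. The density $\rho_f$ of $\mu\circ f^{-1}$ satisfies the Nikolskii–Besov bound*
$$\int|\rho_f(t+h)-\rho_f(t)|\,dt\le2R|h|^{1/d}\qquad(h\in\mathbb R).$$

### Earlier work

Kosov's proof of Theorem 1(a) starts from the Bobkov–Chistyakov–Götze representation of each $\mu_j$ as a mixture of uniform laws [BCG]. It then uses the log-concavity of marginals of a box, isotropic normalization, a bound on isotropic constants, Klartag's pointwise decay estimate, and Krugova's formula for derivatives of log-concave measures.

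The resulting constant is $(Ck)^{3k/4}$, and its true growth is asked for in [K1, Remark 3.3]. The slicing theorem [KL] lowers it to $(Ck)^{k/2}$. Inserting instead the Eldan–Klartag gradient bound for isotropic log-concave densities ([EK], reproved in [EGT]) would give $O(k^2)$. Each of these routes needs both the mixture representation and the theory of log-concave measures.

Kosov obtains Theorem 1(b) from the same representation and Ball's cube slicing inequality [B]. He proves Theorem 2, with $12\pi$ in place of $12\mathrm e$, by an induction on the degree that alternates between regularity and small-ball estimates. In [K2] he later proved a van der Corput lemma for densities of bounded variation and applied it along lines, with unspecified absolute constants.

### What is new

- The main contribution is the proof of Theorem 1(a) in Section 2. It uses no convex geometry and no reduction to uniform laws. It shows directly that the best constant $K$ satisfies $K^2\le12(\sqrt k+1)K$. This determines the order of growth that Kosov asked about. I know of no earlier bound of order $\sqrt k$.
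- In Theorem 1(b), one integration by parts replaces the mixture representation. Ball's inequality is a special case of (b), so it cannot be avoided. The appendix reproduces the recent short proof of Tang and Tkocz [TT1, TT2], for which I claim no novelty.
- For Theorem 2 we work along lines, as in [K2]. The simplification is to bound a primitive of $\varphi'(f)$. The measure then enters through a single integration by parts, with no induction and no slicing or smoothing of its density.

The proofs assume only textbook facts. We use repeatedly that
$$
\Big|\int\partial_\theta G\,d\mu\Big|\le\|G\|_\infty\|D_\theta\mu\|_{\rm TV}\tag{2}
$$
whenever $G$ is smooth and both $G$ and $\partial_\theta G$ are bounded. To see this, multiply $G$ by a cutoff $\chi(x/N)$ and let $N\to\infty$. On the line, mollification extends (2) to bounded Lipschitz $G$.

## 2. Proof of Theorem 1(a)

**Lemma 3.** *Let $\rho$ be a probability density on $\mathbb R$ with variation at most $1/2$. There is a Lipschitz probability density $g$ such that*
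$$g\le4\rho,\qquad |g'|\le8\rho\ \text{ a.e.},\qquad \int|g'|=4 .$$

*Proof.* On each interval $[i,i+1)$, $i\in\mathbb Z$, let $m$ equal the infimum of $\rho$ over that interval. There $\rho-m$ is at most the variation of $\rho$ on the interval. Summing over $i$ gives $\int m\ge1/2$. Hence $q=m/\int m$ is a probability density with $q\le2\rho$. Put
$$g(t)=4\operatorname{dist}(t,\mathbb Z)\,q(t).$$
Then $g$ is continuous and piecewise linear, with $\int g=1$, $g\le2q$ and $|g'|=4q$ a.e. ∎

**The best constant.** Fix $A$. For $\varphi\in C_0^\infty(\mathbb R^k)$ with $|\varphi|\le1$, and a product $\nu=\nu_1\otimes\dots\otimes\nu_n$ of Skorohod differentiable probability measures, put
$$
\Phi(x)=\varphi(Ax),\qquad w(\nu)=\int\nabla\Phi\,d\nu,\qquad M(\nu)=\max_j\|\nu_j'\|_{\rm TV}.
$$
The vector $w(\nu)$ lies in the row space of $A$. By (2) in the $j$-th variable, $|w_j(\nu)|\le M(\nu)$. Therefore
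$$K=\sup_{\varphi,\nu}\frac{|w(\nu)|}{M(\nu)}\le\sqrt n<\infty .$$
Since $\int\partial_e\varphi\,d(\nu\circ A^{-1})=\langle A^Te,w(\nu)\rangle$ and $|A^Te|=1$, it suffices to prove $K\le12(\sqrt k+1)$.

Dilating $\nu$ and $\varphi$ together does not change the ratio, so we may restrict the supremum to $M(\nu)=1/2$. Fix such a pair $\varphi,\nu$ and write $u=w(\nu)$. Then
$$|u|\le K/2,\qquad |u_j|\le1/2\quad\text{for all } j .$$
Let $\rho_j$ be the density of $\nu_j$, and let $g_j$ be given by Lemma 3. We compare $u$ with the vector $v$ defined by
$$v_j=\int\partial_j\Phi(x)\,g_j(x_j)\prod_{i\ne j}\rho_i(x_i)\,dx .$$

**Step 1: integration by parts.** Let $X$ have law $\nu$, and put $\xi_j=g_j'(X_j)/\rho_j(X_j)$. These variables are independent, with
$$\mathbb E\xi_j=\int g_j'=0,\qquad \mathbb E\xi_j^2\le8\int|g_j'|=32.$$
Integration by parts gives $v_j=-\mathbb E[\Phi(X)\xi_j]$. Hence
$$
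\langle u,v\rangle\le\mathbb E\Big|\sum_ju_j\xi_j\Big|\le\sqrt{32}\,|u|\le3K.\tag{3}
$$

**Step 2: random signs.** Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs. Let $\nu^\varepsilon$ be the product measure whose $j$-th factor has density
$$\rho_j+\tfrac13\varepsilon_j(\rho_j-g_j).$$
This function equals $(4\rho_j-g_j)/3$ or $(2\rho_j+g_j)/3$. In both cases it is a probability density with variation at most $2$. By the definition of $K$,
$$|w(\nu^\varepsilon)|\le2K.$$
Expanding the product and averaging over the signs gives
$$\mathbb E\big[\varepsilon_jw_j(\nu^\varepsilon)\big]=\tfrac13(u_j-v_j).$$
Write $\varepsilon u=(\varepsilon_ju_j)_{j\le n}$, and let $A_1,\dots,A_n$ be the columns of $A$, so that $\sum_j|A_j|^2=k$. The vector $w(\nu^\varepsilon)$ lies in the row space of $A$, and the projection of $\varepsilon u$ onto that space has length $|A(\varepsilon u)|$. Thus
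$$
\begin{aligned}
\langle u,u-v\rangle=3\,\mathbb E\langle\varepsilon u,w(\nu^\varepsilon)\rangle
&\le6K\,\mathbb E\Big|\sum_j\varepsilon_ju_jA_j\Big|\\
&\le6K\Big(\sum_ju_j^2|A_j|^2\Big)^{1/2}\le3K\sqrt k.
\end{aligned}\tag{4}
$$

**Conclusion.** Adding (3) and (4) gives $|u|^2\le3K(\sqrt k+1)$. Taking the supremum over $\varphi$ and $\nu$, we get
$$K^2/4\le3K(\sqrt k+1).$$
As $K$ is finite, $K\le12(\sqrt k+1)$. ∎

*Sources of the ideas.* Finding a smooth density below a multiple of a rough one is the idea of Doeblin–Nummelin splitting, which is used for integration by parts in [BCP]. Step 1 is the usual orthogonality of scores in Fisher information estimates. Using random signs to bound a quantity in terms of itself is familiar from symmetrization arguments such as [R].

## 3. Proof of Theorem 1(b)

The following lemma is a dual form of the representation in [BCG]. Its proof uses the running minimum, as in Skorohod's reflection map.

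**Lemma 4.** *Let $h:\mathbb R\to\mathbb R$ be bounded and continuous, and let $L\ge0$. If $\int h\,d\nu\le L\|\nu'\|_{\rm TV}$ for every uniform law $\nu$ on an interval, then the same holds for every Skorohod differentiable probability measure $\nu$.*

*Proof.* Let $H$ be a primitive of $h$. The hypothesis says that $H(t)-H(s)\le2L$ for $s\le t$. Put
$$G(t)=H(t)-\inf_{s\le t}H(s)-L .$$
Then $G$ is Lipschitz and $|G|\le L$. The infimum is nonincreasing in $t$, so $G'\ge h$ a.e. Now apply (2). ∎

Let $a$ be a unit vector, let $\varphi\in C_0^\infty(\mathbb R)$ with $|\varphi|\le1$, and let $X_j\sim\mu_j$ be independent. It suffices to prove
$$
\mathbb E\,\varphi'\Big(\sum_ja_jX_j\Big)\le\sqrt2\sum_ja_j^2\|\mu_j'\|_{\rm TV}.\tag{5}
$$
With all factors except $\mu_j$ fixed, (5) reads $\int h\,d\mu_j\le L\|\mu_j'\|_{\rm TV}$, where $L=\sqrt2a_j^2$ and
$$h(t)=\mathbb E\,\varphi'\Big(a_jt+\sum_{i\ne j}a_iX_i\Big)-\sqrt2\sum_{i\ne j}a_i^2\|\mu_i'\|_{\rm TV}.$$
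Applying Lemma 4 to each factor in turn, we may assume that $X_j=x_j+r_jU_j$, where $r_j>0$ and the $U_j$ are independent and uniform on $[-1,1]$. Then $\|\mu_j'\|_{\rm TV}=1/r_j$.

We finish as in [K1]. For $b\ne0$, the density $p$ of $\sum b_jU_j$ is even and nonincreasing on $[0,\infty)$. Indeed, this property passes from $p$ to $t\mapsto\int_{t-r}^{t+r}p$, because $p(t+r)\le p(t-r)$ for $t\ge0$. So $p$ has variation $2p(0)$. Ball's inequality, proved in the appendix, states that
$$2p(0)\le\sqrt2/|b|.\tag{6}$$
Take $b_j=a_jr_j$. By (2), (6) and the convexity of $t^{-1/2}$, the left side of (5) is at most
$$\sqrt2\Big(\sum_ja_j^2r_j^2\Big)^{-1/2}\le\sqrt2\sum_j\frac{a_j^2}{r_j}.$$
This is (5). ∎

## 4. Proof of Theorem 2

The next lemma is the classical van der Corput argument, combined with a sublevel bound of Pólya–Cartan type.

**Lemma 5.** *Let $P$ be a real polynomial on $\mathbb R$ of degree $d\ge1$ with leading coefficient $c$. Let $\varphi$ be smooth, with $|\varphi|\le1$ and $|\varphi'|\le L$, where $L>0$. Then for every bounded interval $I$,*
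$$\Big|\int_I\varphi'(P(t))\,dt\Big|\le12\,|c|^{-1/d}L^{1-1/d}.$$

*Proof.* By rescaling $t$, assume $|c|=1$. For $d=1$ the left side is at most $2$, so let $d\ge2$. Put
$$\delta=L^{-1/d},\qquad \lambda=d\,\delta^{d-1},\qquad E=\{t\in\mathbb R:|P'(t)|\le\lambda\}.$$

Let $z_1,\dots,z_{d-1}$ be the complex roots of $P'$. On $E$, the average of the numbers $\log|t-z_i|$ is at most $\log\delta$. Also $|t-z_i|\ge|t-\operatorname{Re}z_i|$, so comparison with an interval centred at $\operatorname{Re}z_i$ gives
$$\int_E\log|t-z_i|\,dt\ge\int_{-|E|/2}^{|E|/2}\log|t|\,dt=|E|\log\frac{|E|}{2\mathrm e}.$$
Averaging over $i$ yields $|E|\le2\mathrm e\delta$.

Cut $I$ at the zeros of $(P')^2-\lambda^2$ and of $P''$. This gives fewer than $3d$ pieces. The pieces contained in $E$ contribute at most $L|E|$ in total.

On each other piece, $1/P'$ is monotone, has constant sign, and is at most $1/\lambda$ in absolute value. Since $\varphi'(P)=(\varphi\circ P)'/P'$, the second mean value theorem bounds the contribution of that piece by $2/\lambda$. The total is at most
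$$2\mathrm e\delta L+6d/\lambda=(2\mathrm e+6)L^{1-1/d}\le12L^{1-1/d}.\qquad∎$$

*Proof of Theorem 2.* Let $Q(x)=B_d(x,\dots,x)$, and let $\theta$ maximize $|Q|$ on the unit sphere. The polarization identity
$$B_d(x_1,\dots,x_d)=\frac1{d!}\,\mathbb E\Big[\varepsilon_1\cdots\varepsilon_d\,Q\Big(\sum_i\varepsilon_ix_i\Big)\Big]$$
gives $\|B_d\|\le\frac{d^d}{d!}|Q(\theta)|\le\mathrm e^d|Q(\theta)|$.

To prove (1), we may assume that $\varphi$ is nonconstant and $\|\varphi\|_\infty=1$. Define
$$G(y+t\theta)=\int_0^t\varphi'\big(f(y+s\theta)\big)\,ds\qquad(y\perp\theta,\ t\in\mathbb R).$$
Then $G$ is smooth and $\partial_\theta G=\varphi'(f)$. For every $y$, the polynomial $s\mapsto f(y+s\theta)$ has degree $d$ and leading coefficient $Q(\theta)$. By Lemma 5,
$$\|G\|_\infty\le12\mathrm e\,\|B_d\|^{-1/d}\|\varphi'\|_\infty^{1-1/d}.$$
Now (2) gives (1).

The other assertions follow by choosing $\varphi$. Let $\psi\in C_0^\infty(\mathbb R)$ with $|\psi|\le1$.

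First suppose $0\le\psi\le\mathbf 1_O$ with $O$ open, and take $\varphi(t)=\int_{-\infty}^t\psi$. Then (1) gives $\int\psi(f)\,d\mu\le R|O|^{1/d}$. Hence $\mu(f\in O)\le R|O|^{1/d}$, and outer regularity extends this to Borel sets. In particular, $\rho_f$ exists.

For general $\psi$, take $\varphi(t)=\int_{t-h}^t\psi$. Then $|\varphi|\le|h|$ and $|\varphi'|\le2$, so
$$\int\psi(t)\big(\rho_f(t)-\rho_f(t+h)\big)\,dt\le2R|h|^{1/d}.$$
Taking the supremum over $\psi$ completes the proof. ∎

## Appendix: Ball's inequality, after Tang and Tkocz

We prove (6), following [TT2]. Discard zero coefficients, and assume $b_j>0$ and $|b|=1$. We must show that $p(0)\le1/\sqrt2$. Since $p\le1/(2b_j)$ for each $j$, we may assume that all $b_j^2<1/2$.

Let $S=\sum b_jU_j$ and $F(b)=\mathbb E|S|$, and let $p_j$ be the density of $S-b_jU_j$. Integrating by parts in $U_j$ gives
$$\partial_jF=\mathbb E[U_j\operatorname{sgn}S]=b_jc_j,\qquad\text{where }\ c_j=\mathbb E\big[(1-U_j^2)\,p_j(b_jU_j)\big].$$
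Both factors in the last expectation are nonincreasing in $|U_j|$. Chebyshev's integral inequality therefore gives $c_j\ge\frac23p(0)$. By Euler's identity,
$$F(b)=\sum_jb_j^2c_j\ge\tfrac23p(0).$$

Suppose $i\ne j$ and $0<b_j^2\le b_i^2<1/2$. The sum of the remaining terms of $S$ has an even density $q$ that is nonincreasing on $[0,\infty)$. Exchanging $U_i$ and $U_j$ gives
$$2(c_i-c_j)=\mathbb E\Big[(U_j^2-U_i^2)\big(q(b_iU_i+b_jU_j)-q(b_iU_j+b_jU_i)\big)\Big].$$
The integrand is nonnegative, because
$$(b_iU_j+b_jU_i)^2-(b_iU_i+b_jU_j)^2=(b_i^2-b_j^2)(U_j^2-U_i^2).$$
So $F$ does not decrease when we raise $b_i^2$ and lower $b_j^2$ by equal amounts, until one of them reaches $1/2$ or $0$. After finitely many such moves, two coefficients equal $1/\sqrt2$ and the others vanish. Hence
$$p(0)\le\tfrac32F(b)\le\tfrac32\,\mathbb E\frac{|U_1+U_2|}{\sqrt2}=\frac1{\sqrt2}.\qquad∎$$
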